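\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fw}{\mathcal{F}}
\newcommand{\Su}{\mathcal{S}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Does every large network have an epidemic threshold? Aldous's conjectures and real-time susceptibility processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous conjectured that SIS and SIR epidemics on arbitrary large weighted networks pass from subcritical to supercritical at a single value of the infectivity. We prove the SIS conjecture, with no condition on the symmetric contact rates. Our only assumption is that all but $o(n)$ of the $n$ individuals have recovery rate $o(n)$. The proof stops the susceptibility process of a random individual at the age at which it starts to concentrate, and joins it to a time-reversed copy. For the standard SIR epidemic we show that the corresponding statement is false unless the infectious period is constant. We determine how wide the intermediate phase can be: the supremum of the ratio of its endpoints is the mean infectious period divided by the minimal one.
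\end{abstract}

\noindent 2020 Math.\ Subj.\ Classification: Primary 60K35, 92D30; Secondary 05C82, 60G55

\section{Introduction}
In the familiar epidemic models there is a critical infectivity. Below it, many small introductions of the disease affect a negligible fraction of a large population. Above it, they affect a non-negligible fraction with probability close to one. This is usually proved by computing a reproduction number, which requires a specific model for the contacts. Here we ask whether a threshold exists when nothing is known about the network.

The expected fraction of infected individuals is monotone in the infectivity, so there is a point at which it becomes positive. The difficulty is to pass from expectations to typical outcomes. A few individuals might form a bottleneck between the sources of infection and everybody else. A large epidemic could then have a probability strictly between zero and one on a whole interval of infectivities, although the number of introductions tends to infinity.

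Aldous \cite{Ald16} showed that this does not happen for bond percolation on weighted graphs, which describes an SI epidemic. He conjectured that the same holds for SIR epidemics \cite{Ald17}, and for the SIS epidemic (the contact process), possibly under weak additional assumptions \cite{AldSIS}; see also \cite{Ald21}. In percolation, an edge that matters to many individuals is attached to a cluster that is already large. This reasoning is not available when transmission is directed, as it is in time. To our knowledge, existing threshold theorems for the SIS epidemic use the structure of the network. Examples are the results on extinction times for random regular graphs \cite{LS17,MV16} and configuration models \cite{NNS22,JLM25}. For general graphs with a local limit, Jahnel, L\"uchtrath and M\"onch \cite{JLM25} bound the infected fraction from above by the survival probability in the limit, while their lower bound needs an additional hypothesis.

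We prove the SIS conjecture in Theorem~\ref{thm:sis} and Corollary~\ref{cor:sis}. We work with the real-time susceptibility process, which Britton, Leung and Trapman \cite{BLT18} used to find the type of the infector in a multi-type epidemic. It refines the susceptibility sets of Ball and co-authors \cite{BL01,BN02} by recording at which times the potential infectors of an individual appear. For the SIS epidemic it is the dual process of Harris \cite{Har78}. In \cite{BLT18} the process is stopped while it is still sparse, and is then joined to the forward epidemic. Our argument resembles this, but on a general network there is no branching process approximation. Instead we stop when some individual first has a prescribed probability of belonging to the process. Around that age we join the process to a reflected copy. This produces routes of infection that are vulnerable only during one time window. We have enough freedom in placing the window to avoid any bottleneck.

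The reflection uses the fact that the susceptibility process and the forward process have the same law. For SIR epidemics with random infectious periods they do not. We use this asymmetry to build one-way valves out of undirected edges, and so obtain networks without a threshold. Theorem~\ref{thm:sir} shows exactly how wide the intermediate phase can be.

Section~\ref{sec:model} contains the models and the results. In Section~\ref{sec:sus} we construct the susceptibility process and prove the lemmas about it that we need. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:disc} discusses their assumptions.

\section{Model, notation and main results}\label{sec:model}

\subsection{Model and notation}
Limits are for $n\to\infty$. For non-negative random variables we write $Y_n\to_p0$ for convergence in probability, and
\[
Y_n\gg_p0 \qquad\text{if}\qquad \lim_{x\downarrow0}\limsup_{n\to\infty}\PP(Y_n\le x)=0 .
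\]
A statement holds for $\varepsilon_n\to0$ \emph{sufficiently slowly} if there is a sequence $\varepsilon_n^0\to0$ such that it holds whenever $\varepsilon_n\to 0$ and $\varepsilon_n\ge\varepsilon^0_n$. We use the same convention for $k_n\to\infty$.

A \emph{network} is a set $V$ of $n$ individuals with weights $w_{uv}=w_{vu}\in[0,\infty)$, $u\ne v$. The parameter $\theta>0$ is the infectivity.

In the \emph{SIS epidemic} every individual $v$ has a recovery rate $\mu_v>0$, and infection is imported at rate $\varepsilon>0$ per individual. An infected $v$ becomes susceptible at rate $\mu_v$. A susceptible $v$ becomes infected at rate
\[
\varepsilon+\theta\sum_{u\text{ infected}}w_{uv}.
\]
This is an irreducible finite Markov chain. Let $X_{\theta,\varepsilon}$ be the number of infected individuals in stationarity. For a sequence of networks we use the following assumption.

\begin{assumption}\label{ass}
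For every $x>0$, we have $n^{-1}|\{v:\mu_v>xn\}|\to0$.
\end{assumption}

It holds for the usual contact process, where $\mu_v=1$, and whenever the recovery rate of a random individual is bounded in probability. It puts no restriction on the weights, or on the recovery rates of any $o(n)$ individuals.

In the \emph{SIR epidemic} the individuals have independent infectious periods $\iota_v$, distributed as a random variable $\iota>0$ that does not depend on $n$. We put
\[
\iota_{\min}=\operatorname{ess\,inf}\iota,\qquad \bar\iota=\E[\iota]<\infty,\qquad L(x)=\E[e^{-x\iota}].
\]
While infectious, $u$ contacts $v$ at rate $\theta w_{uv}$. Afterwards $u$ is immune. Given the periods, the epidemic graph contains the arcs $(u,v)$ independently with probabilities $1-e^{-\theta w_{uv}\iota_u}$. The final size $C_{\theta,k}$ is the number of individuals that can be reached in this graph from $k$ independent uniformly chosen initial infectives. As in Aldous's SI theorem, we call a sequence of networks \emph{subcritical} at $\theta$ if $n^{-1}C_{\theta,k_n}\to_p0$, and \emph{supercritical} if $n^{-1}C_{\theta,k_n}\gg_p0$, for $k_n\to\infty$ sufficiently slowly.

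\subsection{Main results}
Our first result concerns a single network. It says that a small increase of the infectivity turns a lower bound in expectation into a lower bound with high probability.

\begin{theorem}\label{thm:sis}
For all $c,\delta,\eta\in(0,1)$ there is $K=K(c,\delta,\eta)<\infty$ with the following property. Consider an SIS epidemic on any network in which all but at most $cn/2$ individuals satisfy $\varepsilon/(\varepsilon+\mu_v)\ge K/n$. Then
\[
\E[X_{\theta,\varepsilon}]\ge cn\qquad\text{implies}\qquad \PP\big(X_{\theta e^{\delta},\varepsilon}\le n/K\big)\le\eta .
\]
\end{theorem}

Since $K$ depends neither on the network nor on $\varepsilon$, we obtain the threshold conjectured in \cite{AldSIS}.

\begin{corollary}\label{cor:sis}
Let Assumption~\ref{ass} hold. Every subsequence has a further subsequence along which there is $\theta_c\in[0,\infty]$ such that, for $\varepsilon_n\to0$ sufficiently slowly,
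\[
n^{-1}X_{\theta,\varepsilon_n}\to_p0\quad\text{for all }\theta<\theta_c,
\qquad
n^{-1}X_{\theta,\varepsilon_n}\gg_p0\quad\text{for all }\theta>\theta_c .
\]
If $n^{-1}\E[X_{\theta,\varepsilon}]$ converges for all rational $\theta$ and $\varepsilon$, this holds along the whole sequence.
\end{corollary}

Aldous assumes that the first behaviour occurs at some $\theta_*>0$ and the second at some $\theta^*<\infty$. In that case $\theta_c\in[\theta_*,\theta^*]$.

\begin{remark}
Subsequences cannot be avoided, even if the threshold may depend on $n$. Let the population consist of two homogeneously mixing groups with thresholds $1$ and $2$. Let the first group be a fraction $1/j(n)$ of the population, where $j(n)$ takes every value $j\ge2$ infinitely often. The threshold is $1$ along each subsequence with constant $j(n)$, and it is $2$ along each subsequence with $j(n)\to\infty$. By a diagonal argument, no single sequence of thresholds meets both requirements.
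\end{remark}

For the SIR epidemic the answer is different.

\begin{theorem}\label{thm:sir}
Let $r=\bar\iota/\iota_{\min}\in[1,\infty]$.
\begin{itemize}
\item[(i)] Suppose that $r<\infty$. For any sequence of networks, every subsequence has a further subsequence along which, for some $\theta_c\in[0,\infty]$, the SIR epidemic is subcritical for $\theta<\theta_c$ and supercritical for $\theta>r\theta_c$.
\item[(ii)] Let $0<\theta_1<\theta_2<\infty$ with $\theta_2/\theta_1<r$. There is a sequence of connected networks such that, for $k_n\to\infty$ sufficiently slowly, $n^{-1}C_{\theta,k_n}$ converges in distribution to
\[
0\ \text{ if }\theta<\theta_1,\qquad \tfrac12B_\theta\ \text{ if }\theta_1<\theta<\theta_2,\qquad 1\ \text{ if }\theta>\theta_2 .
\]
Here $B_\theta$ is a Bernoulli variable with mean $1-L(\theta)\in(0,1)$.
\end{itemize}
\end{theorem}

So a sharp threshold exists on all networks if and only if $\iota$ is constant, which is the case treated in \cite{Ald16}. For the Markov SIR epidemic $r=\infty$, and the intermediate phase can be any interval $(\theta_1,\theta_2)$.

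\section{Susceptibility process, influence and amplification}\label{sec:sus}

\subsection{The susceptibility process}
We construct the SIS epidemic from independent Poisson processes of \emph{marks} on the time axis $\mathbb R$. There are recoveries at $v$ at rate $\mu_v$, arrows from $u$ to $v$ at rate $\theta w_{uv}$, and importations at $v$ at rate $\varepsilon$. For $s\le t$ we write $(u,s)\to(v,t)$ if there is a path from $(u,s)$ to $(v,t)$ that moves forward in time, may follow arrows, and meets no recovery. For $A\subset V$ define
\begin{align*}
\Fw_{s,t}(A)&=\{v:(u,s)\to(v,t)\text{ for some }u\in A\},\\
\Su_{s,t}(A)&=\{u:(u,s)\to(v,t)\text{ for some }v\in A\}.
\end{align*}
As $s$ decreases from $t$, the sets $\Su_{s,t}(A)$ form the \emph{susceptibility process} of $A$ at time $t$. We call $t-s$ its age. Neither set depends on the importations. We write $\E_{\theta,\mu}$ when the rates need to be specified.

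Let $\xi_t$ be the set of $v$ such that, for some $s\le t$, there is an importation at time $s$ at a member of $\Su_{s,t}(v)$. Then $(\xi_t)$ is the stationary epidemic, so $|\xi_0|$ is distributed as $X_{\theta,\varepsilon}$. We use three elementary properties.
\begin{itemize}
\item \emph{Monotonicity.} All these sets grow when arrows or importations are added, and shrink when recoveries are added.
\item \emph{Effect of one mark.} Adding a mark at time $h\in(s,t)$ changes $\Fw_{s,t}(A)$ and $\xi_t$ only within $\Fw_{h,t}(z)$, where $z$ is the location of the mark or the head of the arrow. It changes $\Su_{s,t}(A)$ only within $\Su_{s,h}(z)$, where $z$ is the location of the mark or the tail of the arrow.
\item \emph{Reflection.} Because $w$ is symmetric, reversing time and all arrows shows that $\Su_{s,t}(A)$ and $\Fw_{s,t}(A)$ have the same law.
\end{itemize}

\subsection{Influence and covariance}
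Consider a Poisson process of marks with intensity $\Lambda$, where each mark has a time and $\Lambda$ gives no mass to any single time. For a bounded function $G$ of the process, let $D_\alpha G$ be its increment when the mark $\alpha$ is added. The \emph{influence measure} of $G$ is
\[
I_G(d\alpha)=\E|D_\alpha G|\,\Lambda(d\alpha).
\]
We write $\|I_G\|$ for its total mass.

A \emph{schedule} divides the time axis into finitely many intervals, lists them in some order, and traverses each of them forward or backward. Let $\mathcal G_\alpha$ be the $\sigma$-field generated by the marks that precede $\alpha$ in the schedule. The covariance identity of Last and Penrose \cite[Theorem 1.5]{LP11} states that, for square integrable $Z$ and $G$,
\[
\Cov(Z,G)=\E\int \E[D_\alpha Z\mid\mathcal G_\alpha]\;\E[D_\alpha G\mid\mathcal G_\alpha]\,\Lambda(d\alpha).
\]
Call a deterministic function $j$ a \emph{jump bound} for $Z$ if $|\E[D_\alpha Z\mid\mathcal G_\alpha]|\le j(\alpha)$ almost surely. Then
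\begin{equation}\label{eq:cov}
|\Cov(Z,G)|\le\int j(\alpha)\,I_G(d\alpha).
\end{equation}
It is important below that \eqref{eq:cov} does not involve the total influence of $Z$.

We also use the Margulis--Russo formula for Poisson processes \cite[Chapter 19]{LP17}. If the intensity on a set $\mathcal M$ of finite measure is multiplied by $e^u$, then the derivative of $\E[G]$ at $u=0$ is $\int_{\mathcal M}\E[D_\alpha G]\,\Lambda(d\alpha)$.

\begin{lemma}\label{lem:infl}
Let $G\in[0,1]$ be an increasing or a decreasing function of $\xi_0$. Every interval of length $\delta$ contains a number $u$ such that $\|I_G\|\le2/\delta$ for the epidemic with parameters $(\theta e^u,\varepsilon e^u)$.
\end{lemma}

\begin{proof}
Consider the last unit interval before time $0$ that contains an importation at every individual and no recovery. Earlier marks do not affect $\xi_0$. The age of this interval has an exponential tail, locally uniformly in the rates. Hence the Margulis--Russo formula extends to the whole time axis by truncation.

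Multiplying all rates by the same factor does not change $\E[G]$. By monotonicity, the recoveries therefore have the same total influence as the arrows and importations together. Thus $\|I_G\|=2|\frac{d}{du}\E[G]|$. Since $\E[G]\in[0,1]$, the mean value theorem gives the result.
\end{proof}

\subsection{Amplification}
A set with a small expected size may be empty with overwhelming probability. The next lemma shows that, after a small change of the rates and a change of the starting point, a polynomially smaller size is attained with a probability that does not depend on the expectation. The proof uses a differential inequality of the type introduced by Aizenman and Barsky \cite{AB87}; see \cite{BG91,AJ07} for the contact process. A maximum over starting points takes the place of homogeneity.

\begin{lemma}\label{lem:amp}
Let $\varphi:2^V\to[0,1]$ be increasing and subadditive, with $\varphi(\emptyset)=0$. Suppose that $\E_{\theta,\mu}[\varphi(\Fw_{0,\tau}(z))]\ge a>0$ for some $z\in V$. Put $m=4/a^2$ and $\psi=1-e^{-m\varphi}$. Then for every $\delta\in(0,1]$ there are $y\in V$ and $t\in[0,\tau]$ with
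\[
\E_{\theta e^{\delta},\mu e^{-\delta}}\big[\psi(\Fw_{0,t}(y))\big]\ge\delta/4 .
\]
\end{lemma}

\begin{proof}
The function $\psi_x=1-\exp(-e^x\varphi)$ is increasing and subadditive. For $(u,x)\in[0,\delta]\times[0,\log m]$ let
\[
R(u,x)=\max_{y\in V,\ 0\le t\le\tau}\E_{\theta e^u,\mu e^{-u}}\big[\psi_x(\Fw_{0,t}(y))\big].
\]
The expectations are smooth in $(u,x,t)$, so $R$ is Lipschitz. It is non-decreasing in both arguments, and $a/2\le R\le1$.

Fix an interior point at which $R$ is differentiable. Choose a maximising pair $(y,t)$ and put $Y=\psi_x(\Fw_{0,t}(y))$. With $(y,t)$ held fixed, $R-\E[Y]$ has a minimum at this point. So $R$ and $\E[Y]$ have the same partial derivatives there. In particular $\|I_Y\|=\partial_uR$.

A mark at time $h\in(0,t)$ changes $Y$ by at most $\psi_x(\Fw_{h,t}(z'))$, for one individual $z'$. This variable is independent of the earlier marks and has mean at most $R$. So $R$ is a jump bound for $Y$ in the forward schedule, and \eqref{eq:cov} gives $\Var(Y)\le R\,\partial_uR$. Moreover $be^{-b}\ge e^{-b}(1-e^{-b})$ for $b\geq 0$, which gives $\partial_xR\ge\E[Y]-\E[Y^2]$. Together these yield $R\le\partial_xR+R^2+R\,\partial_uR$, that is,
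\[
1\le\partial_x\log R+R+\partial_uR .
\]
We integrate over the rectangle and obtain
\[
\delta\log m\le\delta\log(2/a)+(1+\delta)\,R(\delta,\log m)\log m .
\]
Since $\log(2/a)=\frac12\log m$, it follows that $R(\delta,\log m)\ge\delta/(2+2\delta)\ge\delta/4$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Towards the proof of Theorem~\ref{thm:sis}: avoiding the bottleneck}

\begin{proposition}\label{prop}
For all $c,\delta,\eta\in(0,1)$ there is $k_0$ such that the following holds for every real $k\ge k_0$. Let $\nu$ be the uniform distribution on a set $U\subset V$. Suppose that $\varepsilon/(\varepsilon+\mu_v)\ge k/|U|$ for all $v\in U$, and that $\E[\nu(\xi_0)]\ge c$ for the parameters $(\theta,\varepsilon)$. Then $\PP(\nu(\xi_0)\le1/k)\le\eta$ for the parameters $(\theta e^{5\delta},\varepsilon e^{5\delta})$.
\end{proposition}

\begin{proof}
Define
\[
J=\Big\lceil\frac{176}{\eta\delta^4}\Big\rceil,\qquad a_0=\frac{\eta\delta c^2}{8},\qquad a_{i+1}=\frac{a_i^4}{16J},\qquad m_i=\frac4{a_i^2},\qquad k_0=\frac2{a_J}.
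\]
Then $1/k\le c/2$, and
\begin{equation}\label{eq:const}
m_i^2/k\le m_i^2a_{i+1}=1/J\qquad\text{for }0\le i<J .
\end{equation}
The hypothesis also forces $|U|\ge k$. By monotonicity it suffices to prove the conclusion for the parameters $(\theta e^u,\varepsilon e^u)$ with some $u\le5\delta$.

\medskip\noindent\emph{1) The case without popular individuals.}
By Lemma~\ref{lem:infl}, choose $u_1\in[0,\delta]$ for which $\nu(\xi_0)$ has total influence at most $2/\delta$. Put $\theta'=\theta e^{u_1}$ and
\[
p_s(y)=\E_{\theta',\mu}[\nu(\Fw_{0,s}(y))].
\]
This is the probability that $y$ belongs, at age $s$, to the susceptibility process of an individual drawn from $\nu$. In the forward schedule, $\sup_{s,y}p_s(y)$ is a jump bound for $\nu(\xi_0)$. If this supremum is at most $a_0$, then \eqref{eq:cov} gives $\Var(\nu(\xi_0))\le2a_0/\delta$. Chebyshev's inequality then gives
\[
\PP(\nu(\xi_0)\le c/2)\le \frac{8a_0}{\delta c^2}=\eta,
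\]
and we are done. From now on we assume that the supremum exceeds $a_0$.

\medskip\noindent\emph{2) Stopping the susceptibility process.}
The function $s\mapsto\max_yp_s(y)$ is continuous and starts at $1/|U|<a_J$. Let $s_i$ be the first age at which it equals $a_i$. Then $s_0>s_1>\dots>s_J>0$, and
\begin{equation}\label{eq:light}
p_s(y)\le a_{i+1}\qquad\text{for all }y\in V\text{ and }s\le s_{i+1}.
\end{equation}
For $0\le i<J$ define
\[
\varphi_i(A)=\E_{\theta',\mu}[\nu(\Fw_{0,s_{i+1}}(A))],\qquad \psi_i=1-e^{-m_i\varphi_i}.
\]
The function $\varphi_i$ is increasing and subadditive. If $p_{s_i}(z)=a_i$, the Markov property gives $\E_{\theta',\mu}[\varphi_i(\Fw_{0,s_i-s_{i+1}}(z))]=a_i$. By Lemma~\ref{lem:amp} there are $y_i\in V$ and $t_i\in[0,s_i-s_{i+1}]$ such that
\begin{equation}\label{eq:amp}
\E_{\theta'e^{\delta},\mu e^{-\delta}}\big[\psi_i(\Fw_{0,t_i}(y_i))\big]\ge\delta/4 .
\end{equation}

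\medskip\noindent\emph{3) A window with little influence.}
Let $G$ be the indicator of $\{\nu(\xi_0)\le1/k\}$. By Lemma~\ref{lem:infl}, choose $u_2\in[4\delta,5\delta]$ with $\|I_G\|\le2/\delta$. In the rest of the proof the epidemic has parameters $(\theta e^{u_2},\varepsilon e^{u_2})$, and we show that $\E[G]\le\eta$.

For $0\le i<J$ and $h\in[\delta,2\delta]$, let $\mathcal W(i,h)$ be the set of marks whose time lies in
\[
\big[-e^{-h}(s_{i+1}+2t_i),\ -e^{-h}s_{i+1}\big].
\]
We claim that some pair $(i,h)$ satisfies
\begin{equation}\label{eq:window}
I_G(\mathcal W(i,h))\le\frac{8}{\delta^2J}.
\end{equation}
Put $x_i=\log s_i$ and $d_i=\min(x_i-x_{i+1},1)$. Since $\log(2-e^{-b})\le\min(b,1)$ for $b\ge0$,
\[
\log(s_{i+1}+2t_i)\le\log(2s_i-s_{i+1})\le x_i+d_i .
\]
So a mark at time $-e^x$ can lie in $\mathcal W(i,h)$ only if $x+h\in[x_{i+1},x_i+d_i]$.

Let $H=[x+\delta,x+2\delta]$. The intervals $(x_{i+1},x_i)$ are disjoint, so their intersections with $H$ have total length at most $\delta$. If $[x_i,x_i+d_i]$ meets $H$, then $(x_i-d_i,x_i)\subset[x+\delta-2,x+2\delta]$. The intervals $(x_i-d_i,x_i)$ are also disjoint, so these $d_i$ have sum at most $2+\delta$. Hence, if $i$ and $h$ are chosen uniformly, any given mark lies in $\mathcal W(i,h)$ with probability at most $4/(\delta J)$. Integration against $I_G$ proves the claim.

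Fix such a pair $(i,h)$. Write $\kappa=e^h$, and drop the index $i$ from $\varphi_i$, $\psi_i$, $m_i$ and $y_i$.

\medskip\noindent\emph{4) Joining the process to its reflection.}
Define times $T_4<T_3\le T_2\le T_1<0$ by
\[
T_1=-\frac{s_{i+1}}\kappa,\qquad T_2=T_1-\frac{t_i}\kappa,\qquad T_3=T_2-\frac{t_i}\kappa,\qquad T_4=T_3-\frac{s_{i+1}}\kappa .
\]
The window chosen in step 3 is $[T_3,T_1]$. We weaken the construction by discarding arrows independently and by adding independent extra recoveries, so that the infectivity and the recovery rates become
\[
(\kappa\theta'e^{\delta},\ \kappa\mu e^{-\delta})\ \text{ on }[T_3,T_1],\qquad
(\kappa\theta',\ \kappa\mu)\ \text{ on }[T_4,T_3)\cup(T_1,0].
\]
This is possible because $\kappa\theta'e^\delta\le\theta e^{4\delta}\le\theta e^{u_2}$ and $\kappa e^{-\delta}\ge1$. The factor $\kappa$ only speeds up time. We regard the extra recoveries, and the labels that say which arrows are discarded, as part of the Poisson process. The variable $G$ does not depend on them, so the influence of each time interval is unchanged. Let $\Fw'$ and $\Su'$ refer to the weakened construction. Every path in it is a path in the original one.

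Let
\[
A^+=\Fw'_{T_2,T_1}(y),\qquad A^-=\Su'_{T_3,T_2}(y).
\]
Let $\chi_v$ be the indicator that the last importation or recovery at $v$ before $T_4$ is an importation. If $\chi_v=1$, then $v\in\xi_{T_4}$. The mean $\rho_v=\E[\chi_v]$ is at least $\varepsilon/(\varepsilon+\mu_v)$, so $\nu(v)/\rho_v\le1/k$ for all $v$. Put $q=\psi/\varphi$, with $0/0=0$, and note that $0\le q\le m$. Define
\[
Z^+=q(A^+)\,\nu\big(\Fw'_{T_1,0}(A^+)\big),\qquad
Z^-=q(A^-)\sum_{v\in\Su'_{T_4,T_3}(A^-)}\frac{\nu(v)\chi_v}{\rho_v},\qquad Z=Z^+Z^- .
\]
These variables are bounded. Given the marks in $[T_3,T_1]$, the variables $Z^+$ and $Z^-$ are independent. Their conditional means are $\psi(A^+)$ and, by reflection, $\psi(A^-)$. The sets $A^+$ and $A^-$ are independent and, again by reflection, have the same law. So \eqref{eq:amp} gives
\begin{equation}\label{eq:mean}
\E[Z]\ge\delta^2/16 .
\end{equation}
If $Z^->0$, then $y\in\xi_{T_2}$, and hence $\Fw'_{T_1,0}(A^+)\subset\xi_0$. If in addition $G=1$, then $Z^+\le m/k$. Since $\E[Z^-]\le1$, it follows from \eqref{eq:const} that
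\begin{equation}\label{eq:ZG}
\E[ZG]\le m/k\le1/J .
\end{equation}

\medskip\noindent\emph{5) The covariance of $Z$ and $G$.}
We use the schedule that traverses first $[T_3,T_1]$, then $(T_1,0]$ forward, then $[T_4,T_3)$ backward, and then the remaining times. Marks after time $0$ have no effect. For the others we have the following jump bounds for $Z$.
\begin{itemize}
\item For a mark in $[T_3,T_1]$ we can take $1$. Indeed, given all marks in this interval, $Z$ has conditional mean $\psi(A^+)\psi(A^-)\in[0,1]$.
\item A mark at a time $t\in(T_1,0]$ changes $Z$ by at most $m\,\nu(\Fw'_{t,0}(z))\,Z^-$, for one individual $z$. By \eqref{eq:light}, the conditional mean of this given the preceding marks is at most $ma_{i+1}$.
\item A mark at a time $t\in[T_4,T_3)$ changes $Z$ by at most
\[
m^2\sum_{v\in\Su'_{T_4,t}(z)}\nu(v)\chi_v/\rho_v ,
\]
for one individual $z$. This depends only on marks at times before $t$, which come later in the schedule. By reflection and \eqref{eq:light}, its mean is at most $m^2a_{i+1}$.
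\item A mark before $T_4$ changes at most one $\chi_v$. So it changes $Z$ by at most $m^2/k$.
\end{itemize}
By \eqref{eq:const}, the last three bounds are at most $1/J$. Therefore \eqref{eq:cov} and \eqref{eq:window} give
\[
|\Cov(Z,G)|\le\frac8{\delta^2J}+\frac2{\delta J}.
\]
Combining this with \eqref{eq:mean} and \eqref{eq:ZG}, we find
\[
\frac{\delta^2}{16}\,\E[G]\le\E[Z]\,\E[G]\le\E[ZG]+|\Cov(Z,G)|\le\frac{11}{\delta^2J}.
\]
So $\E[G]\le176/(\delta^4J)\le\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sis}}
Let $U=\{v:\varepsilon/(\varepsilon+\mu_v)\ge K/n\}$. By the hypotheses, $\E|\xi_0\cap U|\ge cn/2$. Hence $|U|\ge cn/2$, and $\E[\nu(\xi_0)]\ge c/2$ for the uniform distribution $\nu$ on $U$.

Put $\varepsilon'=\varepsilon e^{-\delta}$. If we keep each importation with probability $e^{-\delta}$, then each member of $\xi_0$ remains infected with probability at least $e^{-\delta}\ge1/3$. So $\E[\nu(\xi_0)]\ge c/6$ for the parameters $(\theta,\varepsilon')$. Also, with $k=cK/6$,
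\[
\frac{\varepsilon'}{\varepsilon'+\mu_v}\ge\frac K{3n}\ge\frac{k}{|U|}\qquad\text{for }v\in U .
\]
Choose $K$ so large that Proposition~\ref{prop} applies with the constants $(c/6,\delta/5,\eta)$. For the parameters $(\theta e^\delta,\varepsilon)$ it gives $\PP(|\xi_0\cap U|\le|U|/k)\le\eta$. Since $|U|/k\ge n/K$, the theorem follows. \qed

\subsection{Proof of Corollary~\ref{cor:sis}}
Let $f_n(\theta,\varepsilon)=n^{-1}\E[X_{\theta,\varepsilon}]$, which is non-decreasing in both arguments. Pass, if necessary, to a subsequence along which $f_n(\theta,1/j)$ converges for all rational $\theta>0$ and all $j\in\mathbb N$. Put
\[
f(\theta)=\lim_{j\to\infty}\lim_{n\to\infty}f_n(\theta,1/j),\qquad \theta_c=\inf\{\theta\in\mathbb Q,\ \theta>0:f(\theta)>0\},
\]
with $\inf\emptyset=\infty$. For every sequence $\varepsilon_n\to0$ and every rational $\theta$ we have $\limsup_nf_n(\theta,\varepsilon_n)\le f(\theta)$. This proves the statement for $\theta<\theta_c$.

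By a diagonal argument and Assumption~\ref{ass}, we can choose $j_n\to\infty$ so slowly that two things hold. First, $\liminf_nf_n(\theta,1/j_n)\ge f(\theta)$ for all rational $\theta$. Second, all but $o(n)$ individuals satisfy $1/(1+j_n\mu_v)\ge j_n/n$.

Let $\varepsilon_n\ge1/j_n$ and $\theta>\theta_c$. Choose a rational $\theta_0>\theta_c$ and $\delta\in(0,1)$ with $\theta_0e^\delta\le\theta$, and put $c=f(\theta_0)/2$. For every $\eta\in(0,1)$, Theorem~\ref{thm:sis} applies to $(\theta_0,\varepsilon_n)$ for all large $n$. Hence
\[
\limsup_{n\to\infty}\PP\big(n^{-1}X_{\theta,\varepsilon_n}\le1/K(c,\delta,\eta)\big)\le\eta ,
\]
which means that $n^{-1}X_{\theta,\varepsilon_n}\gg_p0$. \qed

\subsection{Proof of Theorem~\ref{thm:sir}}

\subsubsection{The upper bound on the width}
By \emph{$\lambda$-percolation} we mean that each edge $\{u,v\}$ is open independently with probability $1-e^{-\lambda w_{uv}}$. The set reachable from a given set has the same law when the two directions of each edge are instead opened independently, because an exploration of this set tests every edge at most once.

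In the epidemic graph, the probability that $u$ has no arc into a set $A$ is $L(x)$, where $x=\theta\sum_{v\in A}w_{uv}$. We have $e^{-x\bar\iota}\le L(x)\le e^{-x\iota_{\min}}$. Kuulasmaa's comparison theorem \cite{Kuu82} concerns random directed graphs in which different vertices have independent sets of outgoing arcs. It states that if all these avoidance probabilities are increased, then the probability that some path in a given family is present can only decrease. So, for $A,A'\subset V$,
\begin{equation}\label{eq:kuu}
\PP_{\theta\iota_{\min}}(A\leftrightarrow A')\le\PP(A\to A'\text{ in the epidemic graph})\le\PP_{\theta\bar\iota}(A\leftrightarrow A'),
\end{equation}
where $\PP_\lambda$ refers to $\lambda$-percolation.

Let $\pi_n(\theta)=n^{-1}\E[C_{\theta,1}]$. This is also the expected fraction of the population in the susceptibility set of a random individual. Pass to a subsequence along which $\pi_n(\theta)$ converges for all rational $\theta$. Let $\theta_c$ be the infimum of the rationals with a positive limit. Since $n^{-1}\E[C_{\theta,k}]\le k\pi_n(\theta)$, the epidemic is subcritical for $\theta<\theta_c$.

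Now let $\theta_0>\theta_c$ and $\delta>0$. There is $c>0$ with $\pi_n(\theta_0)\ge c$ for large $n$. We first apply a version of the variance argument of \cite{Ald16} to percolation. For $0<x\le c/2$, let $Y$ be the fraction of individuals in open clusters of size at least $xn$. By \eqref{eq:kuu}, $\E_\lambda[Y]\ge c-x\ge c/2$ for $\lambda\ge\theta_0\bar\iota$.

Represent the open edges by Poisson marks of rates $\lambda w_{uv}$ on a unit time interval. One mark changes $Y$ by at most $2x$, so \eqref{eq:cov} gives
\[
\Var_\lambda(Y)\le2x\lambda\,\frac{d}{d\lambda}\E_\lambda[Y].
\]
The right-hand side is at most $2x/\delta$ for some $\lambda\in[\theta_0\bar\iota,\theta_0\bar\iota e^\delta]$. By Chebyshev's inequality and monotonicity, $\PP_{\theta_0\bar\iota e^\delta}(Y=0)\le8x/(\delta c^2)$.

Put $\theta=r\theta_0e^\delta$, and let $A$ and $A'$ be independent uniform samples of size $\ell$. By \eqref{eq:kuu}, the epidemic graph has no path from $A$ to $A'$ with probability at most $8x/(\delta c^2)+2(1-x)^\ell$. If at most $zn$ individuals are reachable from $A$, then $A'$ contains one of them with probability at most $\ell z$. Hence, for $k\ge\ell$ and large $n$,
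\[
\PP(C_{\theta,k}\le zn)\le\frac{8x}{\delta c^2}+2(1-x)^\ell+\ell z .
\]
We make this arbitrarily small by choosing first $x$, then $\ell$ and then $z$. So the epidemic is supercritical at $\theta$. Since $\theta_0>\theta_c$ and $\delta>0$ were arbitrary, part (i) follows.

\subsubsection{Networks without a threshold}
The function $x\mapsto x\bar\iota/(-\log L(x))$ is continuous on $(0,\infty)$. It tends to $1$ at zero and to $r$ at infinity. So it equals $\theta_2/\theta_1$ at some point $x=\theta_2W$, and then
\[
p:=1-e^{-\theta_1W\bar\iota}=1-L(\theta_2W)\in(0,1).
\]

We use \emph{wires}, which are edges that always transmit in both directions. This is harmless. Since $\iota>0$, we can afterwards give the wires finite weights so large that, for each $\theta\ge1/n$, all of them transmit in both directions with probability at least $1-1/n$.

Let $\ell\in\mathbb N$. A \emph{cell} consists of an inlet, an outlet and $\ell$ middle individuals. Each middle individual is wired to the inlet and is joined to the outlet by an edge of weight $W/\ell$. A crossing from inlet to outlet can use $\ell$ independent infectious periods, whereas the opposite crossing depends on the period of the outlet alone. The two crossing probabilities are
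\[
p_+=1-L(\theta W/\ell)^\ell,\qquad p_-=1-L(\theta W).
\]
As $\ell\to\infty$, $p_+$ tends to $1-e^{-\theta W\bar\iota}$. This limit is below $p$ for $\theta<\theta_1$ and above $p$ for $\theta>\theta_1$. The same holds for $p_-$, with $\theta_2$ in place of $\theta_1$.

We amplify this difference by a series-parallel construction, in the manner of Moore and Shannon \cite{MS56}. A \emph{chain} consists of $\ell$ cells, with each outlet wired to the next inlet. A \emph{valve} from $u$ to $v$ consists of $\lceil p^{-\ell}\rceil$ disjoint chains, whose first inlets are wired to $u$ and whose last outlets are wired to $v$. Different cells are independent. So the valve can be crossed forward and backward with probabilities
\[
1-(1-p_\pm^{\,\ell})^{\lceil p^{-\ell}\rceil}.
\]
This expression is $o(1/\ell)$ if $\lim_\ell p_\pm<p$, and it is $1-o(1/\ell)$ if $\lim_\ell p_\pm>p$.

A valve has $b_\ell=\ell(\ell+2)\lceil p^{-\ell}\rceil$ internal individuals. For large $n$, let $\ell=\ell(n)$ be the largest integer with $\ell^2b_\ell\le n$. The network has two special individuals $v_1$ and $v_2$, joined by an edge of weight $1$, and $2\ell$ valves. The valves contain at most $2n/\ell$ individuals. All other individuals are divided as equally as possible into $\ell$ \emph{left} and $\ell$ \emph{right} communities, and each community is connected by wires. There is a valve from a member of each left community to $v_1$, and a valve from $v_2$ to a member of each right community.

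Let $k_n\to\infty$ with $k_n=o(\ell)$. With probability tending to one, all initial infectives lie in communities, and both sides receive at least one of them. The communities that contain an initial infective have total size $o(n)$. With probability tending to one we also have the following.
\begin{itemize}
\item If $\theta<\theta_1$, then no valve can be crossed. So $C_{\theta,k_n}=o(n)$.
\item If $\theta>\theta_2$, then every valve can be crossed in both directions. So all communities are infected, and $C_{\theta,k_n}=n-o(n)$.
\item If $\theta_1<\theta<\theta_2$, then every valve can be crossed forward and none can be crossed backward. So $v_1$ is infected, but no left community is infected unless it contains an initial infective. If the arc $(v_1,v_2)$ is present, then all right communities are infected and $C_{\theta,k_n}=n/2+o(n)$. Otherwise $C_{\theta,k_n}=o(n)$.
\end{itemize}
The arc $(v_1,v_2)$ is present with probability $1-L(\theta)$. This proves part (ii). \qed

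\section{Discussion}\label{sec:disc}
On undirected networks, the SIS epidemic has a threshold in great generality, whereas the SIR epidemic need not have one. The difference lies in the reflection property of the susceptibility process. Without symmetric weights, Theorem~\ref{thm:sis} itself fails. Let one individual recover at rate $\varepsilon$ and infect each of the others at rate $\theta$, and let the others recover at rate $1$ and infect nobody. Then, for every fixed $\theta$ and small $\varepsilon$, the infected fraction is of order one about half of the time, and close to zero otherwise.

Theorem~\ref{thm:sis} covers much weaker importation than the conjecture requires. When all recovery rates equal $1$, it applies as soon as the total importation rate $n\varepsilon$ exceeds a constant. Assumption~\ref{ass} is used only to guarantee that the importations keep many individuals infected at time $T_4$ in step 4. We do not know whether Corollary~\ref{cor:sis} remains true when a positive fraction of the population recovers at a rate of order $n$ or more.

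Theorem~\ref{thm:sir} concerns the standard SIR model, with a slowly growing number of initial infectives. It shows that a general SIR threshold theorem of the kind proposed in \cite{Ald17} has to restrict the network or the infectious periods, or use many more initial infectives. In the networks of part (ii), a positive fraction of the population belongs to the susceptibility set of $v_1$, but $v_1$ can infect almost none of those individuals. It would be interesting to find natural conditions on the network that rule this out.

\end{document}
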